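\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\Bal}{\textsc{Balanced}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Dn}{\mathrm{Down}}
\newcommand{\one}{\mathbf{1}}

\title{Fair Core Imputations under Unequal Bargaining Power:\\
A Complexity Dichotomy for the Assignment Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A core imputation of the assignment game is {\bf balanced} if every matched pair divides its surplus over the partners' outside options according to their bargaining powers. For equal powers, one can be found in polynomial time. For unequal powers an approximation scheme was known, and the complexity of exact computation was open. We determine it for every finite set of permitted powers.

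To a power $r$, with odds $\rho=r/(1-r)$, attach the interval $[(\ln\rho)/\rho,\ \rho\ln\rho]$. If the intervals of the permitted powers have a common point, the problem has a {\bf strongly polynomial algorithm}. For unequal powers, the reason is that simple rebargaining converges geometrically, at a rate {\bf independent of the size of the market}. If there is no common point, the problem is {\bf polynomial-time equivalent to solving simple stochastic games}, and rebargaining can take exponentially many rounds. For example, the problem is easy whenever one side always holds at least $4/7$ of the power, but the two powers $0.55$ and $0.6$ suffice to encode every parity game.
\end{abstract}

\section{Introduction}

The {\bf core} of the assignment game \cite{SS71} protects coalitions. However, it typically contains a continuum of imputations, and these can treat an individual very differently. Vazirani \cite{Vaz24} asks for core imputations that are {\bf fair to individuals} and {\bf efficiently computable}, and he supplies three: the leximin, leximax and min-spread imputations. All three compare profits directly, so they regard the agents who can be paid as equally entitled.

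The classical way to account for entitlements is bargaining. Each agent has an {\bf outside option}, the most she could get by leaving her partner and paying someone else that agent's current profit. Each matched pair first covers its two outside options and then divides the rest in a ratio $r:(1-r)$ that reflects bargaining power. A core imputation in which all pairs do this simultaneously is called {\bf balanced}. One always exists.

The case $r=1/2$ goes back to Rochford \cite{Roc84} and to Cook and Yamagishi \cite{CY92}. Kleinberg and Tardos \cite{KT08} solved it in polynomial time, even on general graphs. Their method does not extend to unequal powers. For those, Kanoria \cite{Kan10} showed how to satisfy the balance equations up to $\varepsilon$ in time polynomial in $1/\varepsilon$, leaving exact computation open. To our knowledge no hardness result was known, and no exact polynomial algorithm was known even when all buyers have the same power $r\neq1/2$.

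We give a complete classification. For $r\in(0,1)$, define
\[
\rho=\frac r{1-r},\qquad I(r)=\left[\frac{\ln\rho}{\rho},\ \rho\ln\rho\right].
\]
Let $\Bal(R)$ be the problem of finding an exact balanced core imputation of an assignment game in which every edge carries a power from the set $R$.

\begin{theorem}\label{thm.main}
Let $R$ be a non-empty finite set of rationals in $(0,1)$.
\begin{enumerate}
\item If the intervals $I(r)$, $r\in R$, have a common point, then $\Bal(R)$ can be solved in strongly polynomial time.
\item Otherwise, $\Bal(R)$ is polynomial-time Turing equivalent to computing the values of a simple stochastic game.
\end{enumerate}
\end{theorem}

Simple stochastic games generalize parity and mean-payoff games \cite{Jur98,ZP96}. Whether they can be solved in polynomial time was asked by Condon \cite{Con92}, and we know of no such algorithm.

The boundary in Theorem~\ref{thm.main} does not follow the spread of the powers. The sets $\{0.55,0.58\}$ and $\{0.55,0.95\}$ fall under the first case, whereas $\{0.55,0.6\}$ falls under the second. So does $\{1/2,r\}$ for every $r\ne1/2$.

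The same boundary governs the natural dynamics, and here the separation is unconditional. In a round of {\bf rebargaining}, every matched pair recomputes its outside options and divides its surplus again. Let $W$ be the largest edge weight.

\begin{theorem}\label{thm.fast}
Suppose the intervals of the edges of a maximum weight matching share a subinterval of length $2\delta$, where $0<\delta\le1/2$. Then the same side is the stronger one in every matched pair. Started from that side's optimal core imputation, rebargaining converges to a balanced core imputation, and after $k$ rounds every profit is within
\[
\frac{4W}{\delta}\Big(1-\frac{\delta^2}{256}\Big)^k
\]
of its limit. The limit can be computed exactly in time polynomial in $1/\delta$ and the input length.
\end{theorem}

\begin{theorem}\label{thm.slow}
Suppose $I(r)$ and $I(r')$ are disjoint, with $r,r'$ rational. There is a constant $\varepsilon>0$ such that for every $h$, some game with powers in $\{r,r'\}$, $O(h)$ agents and $O(h)$-bit weights has the following property. Its balanced core imputation is unique, and rebargaining from either side's optimal core imputation needs $2^{\Omega(h)}$ rounds to come within $\varepsilon$ of it.
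\end{theorem}

We also settle Kanoria's problem in its original setting of general graphs: it is equivalent to solving simple stochastic games (Corollary~\ref{cor.networks}).

\subsection{Where Does the Threshold Come From?}\label{sec.why}

The constraints of the core form a digraph on the matched pairs, and errors in rebargaining propagate like a random walk on it. At a pair of power $r$, the walk moves ``up'' along the tightest outgoing arc with probability $r$. Otherwise it moves ``down'' against the tightest incoming arc. Balance says that the second arc has $\rho$ times the slack of the first.

Consider the slack of the arc most recently traversed. Continuing upward through a pair divides it by at least $\rho$. Continuing downward multiplies it by at most $\rho$. Turning around does not increase it.

Among pairs of odds $\rho$, an upward run passes through $\rho$ pairs on average, so it lowers the logarithm of the slack by at least $\rho\ln\rho$. A downward run passes through $1/\rho$ pairs on average, so it raises the logarithm by at most $(\ln\rho)/\rho$. These are the endpoints of $I(r)$.

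Suppose $\rho>1$ throughout. If the intervals overlap, the walk drifts toward small slack, where profits are already nearly determined, and errors die out. If two intervals are disjoint, we can use one power for upward runs and the other for downward runs, and reverse the drift. This yields a gadget that copies the profit of one pair to others almost exactly, without being influenced in return. Copying is what a simulation of stochastic games needs.

\section{Related Works}

{\bf Comparison with equal powers:}
Rochford \cite{Roc84} studied rebargaining and identified its fixed points with the intersection of the core and the kernel; see also \cite{BHIM10}. In particular the nucleolus is balanced, and Solymosi and Raghavan \cite{SR94} compute it in strongly polynomial time. Roth and Sotomayor \cite{RS88} used monotonicity to show that the fixed points form a lattice. Our Section~\ref{sec.digraph} restates this standard structure for arbitrary powers. The convergence of local dynamics is studied in \cite{ABCDP09,CDP10}.

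{\bf Comparison with work on unequal powers:}
Bayati et al.\ \cite{BBCKM15} and Kanoria \cite{Kan10} call our solutions {\em unequal division} solutions. Besides his approximation scheme, Kanoria gives instances on which an earlier local dynamics takes exponential time. His guarantee concerns the error in the equations. Theorem~\ref{thm.fast} bounds the distance to an exact solution, with a number of rounds logarithmic in $1/\varepsilon$.

{\bf Comparison with random-turn games:}
The connection between network bargaining and random-turn games is due to Celis, Devanur and Peres \cite{CDP10}. Polynomial algorithms are known for such games on undirected graphs with terminal payoffs, both for a fair coin \cite{LLPSU99} and for a coin of one fixed bias \cite{PS19}. In the games that arise from bargaining, the two players use the same arcs in opposite directions. We show that this restriction loses no generality once two powers with disjoint intervals are available.

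\section{Definitions and Preliminary Facts}

\subsection{Balanced Core Imputations}

An assignment game is given by a bipartite graph $G=(U,V,E)$ with positive rational weights $w_{ij}\le W$. Fix a maximum weight matching $M$.

By \cite{SS71}, the core imputations are the vectors $(u,v)\ge0$ that satisfy $u_i+v_j\ge w_{ij}$ on $E$, with equality on $M$, and that pay nothing to agents unmatched in $M$. One of them, the {\bf $U$-optimal} imputation, maximizes all $u_i$ simultaneously. Symmetrically, one is {\bf $V$-optimal}. The matching and both imputations can be found in strongly polynomial time by the Hungarian method and shortest paths.

\begin{definition}
Every edge $(i,j)$ has a rational {\bf power} $r_{ij}\in(0,1)$, the share of its endpoint in $U$. For $(i,j)\in M$, the {\bf outside option} of $i$ is
\[
o_i=\max\big(\{0\}\cup\{w_{ij'}-v_{j'}:(i,j')\in E,\ j'\ne j\}\big),
\]
and $o_j$ is defined symmetrically. A core imputation is {\bf balanced} if
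\begin{equation}\label{eq.bal}
u_i=o_i+r_{ij}(w_{ij}-o_i-o_j)\qquad\text{for all }(i,j)\in M.
\end{equation}
A round of {\bf rebargaining} simultaneously replaces each such $u_i$ by the right side of (\ref{eq.bal}), and then sets $v_j=w_{ij}-u_i$.
\end{definition}

Being balanced does not depend on the choice of $M$. Indeed, suppose another maximum weight matching omits $(i,j)$. Then in any core imputation, each of $i$ and $j$ is either unpaid or has a second tight edge. So $o_i=u_i$ and $o_j=v_j$, and (\ref{eq.bal}) holds automatically.

\begin{example}
Take edges $(i_1,j_1)$, $(i_2,j_2)$ and $(i_1,j_2)$, of weights $70$, $100$ and $110$. With equal powers, $i_1$ and $i_2$ receive $50$ and $20$. With power $2/3$ on every edge, they receive $430/7$ and $240/7$.
\end{example}

The interval $I(r)$ consists of positive numbers if $r>1/2$ and of negative numbers if $r<1/2$, and $I(1/2)=\{0\}$. Exchanging the sides replaces $r$ by $1-r$, and $I(1-r)=-I(r)$.

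\subsection{Simple Stochastic Games}

A {\bf simple stochastic game} is a digraph with two sinks, of values $0$ and $1$. Every other vertex has two successors and is a max, min or average vertex. The game is {\bf stopping} if, however one successor is fixed at every max and min vertex, a sink remains reachable from every vertex.

We use the following facts \cite{Con92,ZP96,AM09}.
\begin{itemize}
\item The values of a stopping game are the unique numbers such that each non-sink vertex has the maximum, minimum or average of its successors' values, according to its type. They lie in $[0,1]$ and are rationals of polynomial length.
\item Computing values is polynomial-time Turing equivalent for simple stochastic games, for stopping ones, and for turn-based discounted stochastic games whose rewards, probabilities and discount factor are given in binary.
\end{itemize}
We also use two standard facts about rationals \cite{Sch86}. A fraction with denominator at most $Q$ can be recovered in polynomial time from an approximation with error below $1/(2Q^2)$. The vertices of a rational polytope have length polynomial in that of its description.

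\section{The Slack Digraph and Its Properties}\label{sec.digraph}

Fix a {\bf base} core imputation $(u^0,v^0)$. The digraph has a node $p$ for each of the $n$ edges of $M$, and a {\bf ground} node $0$ that stands for all unmatched agents. Its arcs have lengths $c_e\ge0$ and are of two kinds.
\begin{itemize}
\item Each edge $(i,j)\notin M$ gives an arc from the node of $j$ to the node of $i$, of length $u^0_i+v^0_j-w_{ij}$.
\item Each $p=(i,j)\in M$ gives two {\bf boundary arcs}: $(p,0)$ of length $v_j^0$ and $(0,p)$ of length $u_i^0$.
\end{itemize}
There are no loops, since no edge joins two unmatched agents.

A vector $y\in\mathbb R^M$ represents the profits $u_i=u_i^0+y_p$ and $v_j=v_j^0-y_p$, for $p=(i,j)$. We always put $y_0=0$. The {\bf slack} of an arc $e=(p,a)$ is
\[
s_e(y)=c_e+y_a-y_p .
\]
Thus $y$ represents a core imputation if and only if all slacks are non-negative, and we then call $y$ {\bf feasible}. Around any closed walk, the total slack equals the total length.

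Let $\sigma^+_p(y)$ and $\sigma^-_p(y)$ be the least slack of an arc leaving $p$ and entering $p$, respectively. Arcs attaining these minima are called {\bf tightest}. By construction, $\sigma_p^+=v_j-o_j$ and $\sigma_p^-=u_i-o_i$. Hence rebargaining is the map $T$ given by
\begin{align}
T_p(y)&=y_p+r_p\sigma^+_p(y)-(1-r_p)\sigma^-_p(y)\label{eq.T1}\\
&=r_p\min_{e=(p,a)}(y_a+c_e)+(1-r_p)\max_{e=(b,p)}(y_b-c_e).\label{eq.T2}
\end{align}
By (\ref{eq.T2}), $T$ is monotone and non-expansive in the maximum norm. By (\ref{eq.T1}), $T(y)=y$ if and only if $\sigma^-_p(y)=\rho_p\sigma^+_p(y)$ for all $p$, where $\rho_p=r_p/(1-r_p)$.

\begin{lemma}\label{lem.fixed}
The fixed points of $T$ are exactly the balanced core imputations.
\end{lemma}

\begin{proof}
We only need to show that a fixed point is feasible. At a fixed point, $\sigma_p^+$ and $\sigma_p^-$ have the same sign. So an arc of negative slack can be continued, forward and backward, by arcs of negative slack at every node other than the ground. This produces a closed walk of negative total slack, possibly through the ground. That is impossible, because lengths are non-negative.
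\end{proof}

\begin{lemma}\label{lem.top}
Let the base be the $U$-optimal imputation, and put $y^k=T^k(0)$. The vectors $y^k$ are feasible and decrease to a fixed point $y^*$.
\end{lemma}

\begin{proof}
Every feasible vector is at most $0$. Hence $\sigma_p^+(0)=0$ for all $p$, since otherwise $y_p$ could be raised. Therefore $T(0)\le0$, and by monotonicity the sequence decreases.

Suppose $y^k$ is feasible, and let $e=(p,a)$ be an arc. The decrease of $y_p$ does not lower the slack of $e$. If $a\neq0$, then by (\ref{eq.T1}) $y_a$ decreases by at most $\sigma_a^-(y^k)\le s_e(y^k)$. So $y^{k+1}$ is feasible. The feasible set is compact and $T$ is continuous, so the sequence converges to a fixed point.
\end{proof}

\section{High Level Algorithmic Ideas}\label{sec.alg}

In this section and the next, we assume the hypothesis of Theorem~\ref{thm.fast}. The intervals then all lie on the same side of $0$. After exchanging $U$ and $V$ if necessary, we have $\rho_p>1$ for all $p$.

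For the exact computation, scale the weights to integers. Let $d_p$ be the denominator of $r_p$, and put $Q=\prod_p 2d_p$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{alg}\label{alg.main}{\bf (Algorithm for Overlapping Intervals)}
\begin{enumerate}
\item {\bf Initialization:} Compute $M$ and the $U$-optimal core imputation.
\item {\bf Rebargaining:} Perform $\lceil 256\,\delta^{-2}\ln(16WQ^2/\delta)\rceil$ rounds.
\item {\bf Output:} Replace each profit by the nearest fraction with denominator at most $Q$.
\end{enumerate}
\end{alg}
\end{minipage}}
\medskip

We use the notation of Lemma~\ref{lem.top}, and write
\[
z^k=y^k-y^*,\qquad t_p=\sigma_p^+(y^*),\qquad\text{so that}\quad \sigma_p^-(y^*)=\rho_pt_p .
\]
Note that $0\le t_p\le W$, because of the boundary arc $(p,0)$.

Put $\gamma=\delta+\max_p(\ln\rho_p)/\rho_p$. Then $0<\gamma\le 1/2+1/e<1$, and the hypothesis gives
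\begin{equation}\label{eq.gamma}
\frac{\ln\rho_p}{\rho_p}+\delta\ \le\ \gamma\ \le\ \rho_p\ln\rho_p-\delta\qquad\text{for all }p.
\end{equation}
Define
\[
\theta=\frac{\delta}{24},\qquad \kappa=\frac{\delta^2}{256},\qquad \mu=e^{\theta\gamma}\in(1,2).
\]
The analysis measures the error at a node against a small power of its slack {\em at the limit}:
\[
f_p=\min\{(\rho_pt_p)^\theta,\ \mu\,t_p^\theta\}\ \ge\ t_p^\theta .
\]

{\bf Invariant:} For all $k$ and $p$, we have $z_p^k\le A_kf_p$, where $A_k=\frac2\delta W^{1-\theta}(1-\kappa)^k$.

The difficulty is that an arc that is tightest at $y^k$ need not be tightest at $y^*$. Such an arc can import error from a node whose slack is much larger. Two observations deal with this.
\begin{enumerate}
\item If $t_p$ is small, the error at $p$ is small from the start (Lemma~\ref{lem.cap}).
\item If $t_p$ is large, the extra slack of the wrong arc outweighs the extra error it imports, because $t\mapsto t^\theta$ is concave.
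\end{enumerate}

\section{Proof of Correctness of Algorithm \ref{alg.main}}

\begin{lemma}\label{lem.cap}
For all $k$ and $p$, we have $0\le z_p^k\le -y_p^*\le 2t_p/\delta$.
\end{lemma}

\begin{proof}
The first two inequalities follow from $y^*\le y^k\le0$.

Let $\rho_0=\min_p\rho_p$. We first check that $1-1/\rho_0\ge\delta/2$. This is clear if $\rho_0>2$. Otherwise, (\ref{eq.gamma}) gives $\rho_0\ln\rho_0\ge2\delta$, and so $1-1/\rho_0\ge(\ln\rho_0)/\rho_0\ge2\delta/\rho_0^2\ge\delta/2$.

Starting from $p$, follow tightest outgoing arcs at $y^*$. If $e=(q,a)$ is such an arc, then
\[
y_a^*-y_q^*=t_q-c_e\le t_q .
\]
If moreover $a\ne0$, then $\rho_at_a=\sigma^-_a(y^*)\le t_q$, so $t_a\le t_q/\rho_0$.

The walk therefore reaches either the ground or a cycle on which all slacks are $0$. Such a cycle has length $0$, so its arcs have slack $0$ at every feasible vector. By (\ref{eq.T1}) and Lemma~\ref{lem.top}, its nodes never move, and $y^*=0$ on them. In both cases, summing along the walk gives
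\[
-y_p^*\le t_p\,(1+\rho_0^{-1}+\rho_0^{-2}+\cdots)\le2t_p/\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.drift}
For each $\rho=\rho_p$,
\[
\frac{\rho+\mu\rho^\theta}{1+\rho}\le(1-\kappa)\min\{\rho^\theta,\mu\}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the smaller and $\psi$ the larger of $\ln\rho$ and $\gamma$. After dividing by $e^{\theta\phi}$, the claim reads
\[
\rho e^{-\theta\phi}+e^{\theta\psi}\le(1-\kappa)(1+\rho).
\]
If $\phi=\gamma$, then (\ref{eq.gamma}) gives $\rho\phi-\psi\ge\rho\delta$. Otherwise $\rho<e$, and (\ref{eq.gamma}) gives $\rho\phi-\psi\ge\delta\ge\rho\delta/3$.

Since $0<\phi<1$, we have $e^{-\theta\phi}\le1-\theta\phi+\theta^2/2$. Since $\theta\le1/2$ and $\psi\le1+\ln\rho$, we have $\psi^2e^{\theta\psi}\le16e^{-2}e^{\psi}\le6\rho$. By Taylor's theorem, $e^{\theta\psi}\le1+\theta\psi+3\rho\theta^2$. Therefore
\[
\rho e^{-\theta\phi}+e^{\theta\psi}\ \le\ 1+\rho-\rho\theta\Big(\frac\delta3-\frac{7\theta}2\Big)\ =\ 1+\rho-2\kappa\rho .
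\]
The claim follows because $2\rho\ge1+\rho$.
\end{proof}

\begin{lemma}\label{lem.inv}
The Invariant holds.
\end{lemma}

\begin{proof}
For $k=0$, Lemma~\ref{lem.cap} gives $z_p^0\le2t_p/\delta\le A_0t_p^\theta\le A_0f_p$.

Assume the Invariant for $k$. Fix $p$, and write $t,r,\rho$ for $t_p,r_p,\rho_p$. If $A_{k+1}f_p\ge2t/\delta$, we are done by Lemma~\ref{lem.cap}. Otherwise $t>0$ and $A_kt^\theta\le2A_{k+1}f_p<4t/\delta$. Hence
\begin{equation}\label{eq.slope}
A_k\mu\theta(\rho t)^{\theta-1}\le A_k\mu\theta t^{\theta-1}<\frac{8\theta}\delta<1 .
\end{equation}
We compare the two terms of (\ref{eq.T2}) at $y^k$ and at $y^*$.

{\em The minimum.} Let $(p,a)$ be a tightest outgoing arc at $y^*$. The minimum at $y^k$ exceeds the minimum at $y^*$ by at most $z_a^k$. If $a=0$, this is $0$. Otherwise $\rho_at_a\le t$, so
\[
z_a^k\le A_k(\rho_at_a)^\theta\le A_kt^\theta .
\]

{\em The maximum.} Let $e=(b,p)$ be a tightest incoming arc at $y^k$, and put $\Delta=s_e(y^*)-\rho t\ge0$. The maximum at $y^k$ exceeds the maximum at $y^*$ by exactly
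\[
(y_b^k-c_e)-(y_p^*-\rho t)=z_b^k-\Delta .
\]
If $b=0$, this is at most $0$. Otherwise $t_b\le s_e(y^*)=\rho t+\Delta$. By concavity and (\ref{eq.slope}),
\[
z_b^k-\Delta\le A_k\mu(\rho t+\Delta)^\theta-\Delta\le A_k\mu(\rho t)^\theta .
\]

Combining the two bounds and applying Lemma~\ref{lem.drift}, we get
\[
z_p^{k+1}\le A_k\big(rt^\theta+(1-r)\mu(\rho t)^\theta\big)
=A_kt^\theta\,\frac{\rho+\mu\rho^\theta}{1+\rho}\le A_{k+1}f_p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.linear}
At $y^*$, one can choose a tightest outgoing arc and a tightest incoming arc for every node so that the following holds. The linear system obtained from $T(y)=y$, by using these arcs in place of the minimum and the maximum, is non-singular. Consequently, for integer weights, all limiting profits are fractions with denominator at most $Q$.
\end{lemma}

\begin{proof}
We show that every node $p$ reaches the ground along tightest outgoing arcs. If $t_p>0$, such an arc leads to the ground or to a node with smaller $t$.

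If $t_p=0$, then $y_p^*=0$ by Lemma~\ref{lem.cap}. There is a path of zero-length arcs from $p$ to the ground. Otherwise, all nodes reachable from $p$ by such arcs could be raised slightly above the $U$-optimal imputation. Feasibility and $y^*\le0$ force $y^*=0$ along this path. So its arcs have slack $0$ and are tightest.

Choose tightest outgoing arcs that form a tree directed toward the ground, and choose tightest incoming arcs arbitrarily. The matrix of the system is $\mathrm{Id}-P$, where $P$ is the transition matrix, restricted to $M$, of a Markov chain that reaches the ground from every node. So it is non-singular.

Write the system in the variables $u_i$, and multiply row $p$ by $d_p$. All coefficients and right sides become integers, and the coefficients of row $p$ have absolute sum at most $2d_p$. So the determinant is at most $Q$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fast}]
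By Lemmas~\ref{lem.fixed} and~\ref{lem.top}, the limit is a balanced core imputation. By Lemma~\ref{lem.inv},
\[
0\le z_p^k\le A_k\mu W^\theta\le\frac{4W}\delta(1-\kappa)^k .
\]
After Step 2 of Algorithm~\ref{alg.main}, the error is at most $1/(4Q^2)$. By Lemma~\ref{lem.linear}, Step 3 outputs the limit. Each round takes $O(|E|)$ arithmetic operations and multiplies a common denominator of the profits by at most $Q$. So all numbers have length polynomial in $1/\delta$ and the input length.
\end{proof}

\begin{corollary}
If one side has power at least $4/7$ on every edge, an exact balanced core imputation can be found in polynomial time, even when the powers are part of the input.
\end{corollary}

\begin{proof}
For $\rho\ge4/3$, we have $(\ln\rho)/\rho\le1/e<0.37$ and $\rho\ln\rho>0.38$. Take $\delta=1/200$.
\end{proof}

\begin{lemma}\label{lem.strong}
If the intervals of a fixed finite set $R$ of rationals share an interval of positive length, then $\Bal(R)$ can be solved in strongly polynomial time.
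\end{lemma}

\begin{proof}
Let $m=|E|$. We use the theorem of Frank and Tardos \cite{FT87}. Given $w\in\mathbb Q^m$ and an integer $B$, it finds an integer vector $w'$ such that $w\cdot x$ and $w'\cdot x$ have the same sign for all integer $x$ with $\|x\|_1<B$. The length of $w'$ and the number of arithmetic operations are polynomial in $m$ and $\log B$, and intermediate numbers have polynomial length.

Take $B=2^{Cm}$, for a large constant $C$ depending on $R$. Then $w'$ is positive and has the same maximum weight matchings as $w$. Run Algorithm~\ref{alg.main} on $w'$, and choose arcs as in Lemma~\ref{lem.linear}.

For these arcs, the solution $u$ of the linear system is a linear function of the weights. By Cramer's rule, the statement that the chosen arcs are tightest at this solution is a list of homogeneous linear inequalities in the weights, with integer coefficients of size $2^{O(m)}$. They hold for $w'$, so they hold for $w$. Solving the system for $w$ therefore gives a fixed point of $T$.
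\end{proof}

\section{Disjoint Intervals: Simulating Stochastic Games}\label{sec.hard}

Fix rational powers $r_A,r_B$ with disjoint intervals, named so that their odds satisfy
\begin{equation}\label{eq.disjoint}
\rho_A\ln\rho_A<\frac{\ln\rho_B}{\rho_B}.
\end{equation}
We may assume $\rho_B>1$. Otherwise $\rho_A<1$, and we exchange the sides of the market and the names $A$ and $B$. All constants in this section depend only on $r_A$ and $r_B$.

\subsection{Gate Systems}

A {\bf gate system} has $N$ gates. Each gate $g$ has non-empty sets $\Up(g)$ and $\Dn(g)$, whose elements are gates or the constants $0$ and $1$. For $x\in[0,1]^N$, define
\[
\Gamma_g(x)=r_B\min_{a\in\Up(g)}x_a+(1-r_B)\max_{b\in\Dn(g)}x_b ,
\]
where a constant stands for its own value. Put $r_0=\min\{r_B,1-r_B\}$.

\begin{lemma}\label{lem.gates}
Every stopping simple stochastic game can be turned into a gate system of linear size, whose gates include the non-sink vertices, with the following property. If $\|x-\Gamma(x)\|_\infty\le\xi$, then $x_g$ is within $Nr_0^{-N}\xi$ of the value of $g$, for every such vertex $g$.
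\end{lemma}

\begin{proof}
Identify the sinks with the constants. Let $g$ be a vertex with successors $a$ and $b$.
\begin{itemize}
\item If $g$ is a max vertex, put $\Up(g)=\{g\}$ and $\Dn(g)=\{a,b\}$.
\item If $g$ is a min vertex, put $\Up(g)=\{a,b\}$ and $\Dn(g)=\{g\}$.
\item If $g$ is an average vertex, add gates $g'$ and $g''$. Let the pairs $(\Up,\Dn)$ of $g$, $g'$ and $g''$ be $(\{g'\},\{g''\})$, $(\{g\},\{a\})$ and $(\{b\},\{g\})$, respectively.
\end{itemize}
The last gadget is von Neumann's simulation of a fair coin. Eliminating $g'$ and $g''$ from its three fixed-point equations leaves $x_g=(x_a+x_b)/2$. So the values of the game extend to a fixed point $x^*$ of $\Gamma$.

In each $\Up(g)$ choose an element minimizing $x^*$, and in each $\Dn(g)$ choose one maximizing $x$. Let $P$ be the transition matrix of the resulting Markov chain, restricted to the gates. Then $x-x^*\le\xi\one+P(x-x^*)$.

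Since the game is stopping, from any gate the chain reaches a constant within $N$ steps with probability at least $r_0^N$. Hence $x-x^*\le\xi\sum_{k\ge0}P^k\one\le Nr_0^{-N}\xi\one$. The bound on $x^*-x$ is symmetric.
\end{proof}

\subsection{The Copying Gadget}

\begin{lemma}\label{lem.param}
There are a rational $\tau>1$, positive integers $\alpha,\beta$, and reals $\lambda\in(0,1)$ and $\nu>1$ such that $\tau^\alpha>\rho_A$, $\tau^\beta<\rho_B$, and
\begin{equation}\label{eq.super}
r_A\nu\lambda^{-\alpha}+(1-r_A)\le\nu,\qquad r_B\nu+(1-r_B)\lambda^\beta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be the least positive integer with $\tau^\alpha>\rho_A$, and let $\beta$ be the greatest integer with $\tau^\beta<\rho_B$. As $\tau\downarrow1$, we have $\alpha\ln\tau\to\max\{0,\ln\rho_A\}$ and $\beta\ln\tau\to\ln\rho_B>0$. By (\ref{eq.disjoint}), we can therefore fix $\tau$ and a real $\zeta$ with
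\[
0<\alpha\rho_A<\zeta<\beta/\rho_B .
\]
Put $\lambda=e^{-s}$ and $\nu=e^{\zeta s}$. At $s=0$, both inequalities in (\ref{eq.super}) are equalities. The derivatives at $s=0$ of left side minus right side are $(1-r_A)(\alpha\rho_A-\zeta)$ and $(1-r_B)(\zeta\rho_B-\beta)$. Both are negative, so a small $s>0$ works.
\end{proof}

Take a gate system and an integer $h\ge1$. For every gate $g$, create a node $g$ and a {\bf ladder} of nodes $a_k^g,b_k^g$, for $1\le k\le2h$. Each node $p$ gets a power $r_p$, a {\bf nominal slack} $t_p$, and two sets of {\bf targets}:
\[
\begin{array}{c|c|c|l|l}
p&r_p&t_p&\text{up-targets}&\text{down-targets}\\\hline
a_k^g&r_A&\tau^k/\rho_A&a^g_{k-\alpha}\ \ (\text{the constant }0\text{ if }k\le\alpha)&b_k^g\\[2pt]
b_k^g&r_B&\tau^k&a_k^g&b^g_{k+\beta}\ \ (g\text{ if }k+\beta>2h)\\[2pt]
g&r_B&\tau^{h+1}&a_h^{g'}\text{ for }g'\in\Up(g)&b_h^{g'}\text{ for }g'\in\Dn(g)
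\end{array}
\]
In the last row, if $g'$ is a constant, then the target is that constant. Define
\[
F_p(x)=r_p\min_{\text{up-targets }a}x_a+(1-r_p)\max_{\text{down-targets }b}x_b .
\]
Observe that any walk along up-targets ends at a constant.

Consider the random walk on the ladder of $g$ that moves from $p$ to its up-target with probability $r_p$, and otherwise to its down-target. With probability $1$, it leaves the ladder at $g$ or at the constant $0$.

\begin{lemma}\label{lem.ladder}
Started at $a_h^g$ or $b_h^g$, this walk leaves at the constant $0$ with probability at most $\xi:=\nu\lambda^h$. Consequently, if $x$ has entries in $[0,1]$ and $F(x)=x$, then its restriction to the gates satisfies $\|x-\Gamma(x)\|_\infty\le\xi$.
\end{lemma}

\begin{proof}
Label $a_k^g$ by $\nu\lambda^k$ and $b_k^g$ by $\lambda^k$. Label the constant $0$ by $1$ and the node $g$ by $0$. The last two labels are at most what the first two formulas give for the out-of-range indices they replace. So by (\ref{eq.super}), a step of the walk does not increase the expected label. The probability of leaving at the constant $0$ is thus at most the initial label.

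On the ladder, the equations $F(x)=x$ say that $x_p$ equals $x_g$ times the probability of leaving at $g$ from $p$. Hence the entries of $x$ at $a_h^g$ and $b_h^g$ are within $\xi$ of $x_g$. The second claim follows by comparing $F$ and $\Gamma$ at each gate.
\end{proof}

\subsection{The Assignment Game}

Fix a rational $\eta>0$ with
\[
4\eta<\min\{1,\ 1/\rho_A,\ \tau-1,\ \tau^\alpha/\rho_A-1,\ \rho_B-\tau^\beta\}.
\]
For every node $p$, create the following arcs.
\begin{itemize}
\item For each up-target $a$, an {\bf up arc of $p$}. This is $(p,a)$, of length $t_p$. If the target is a constant $\chi$, it is instead $(p,0)$, of length $t_p+\eta\chi$.
\item For each down-target $b$, a {\bf down arc of $p$}. This is $(b,p)$, of length $\rho_pt_p$. If the target is a constant $\chi$, it is instead $(0,p)$, of length $\rho_pt_p-\eta\chi$.
\end{itemize}
The arc $(b_k^g,a_k^g)$ is both the up arc of $b_k^g$ and the down arc of $a_k^g$. Both rules give it length $\tau^k$, and we create it once. No other arc between non-ground nodes is repeated, and there are no loops. All lengths exceed $\eta$.

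We now realize this digraph by a game. Let $W_0=1+\max_p\max\{t_p,\rho_pt_p\}$.
\begin{itemize}
\item For each node $p$, create agents $i_p\in U$ and $j_p\in V$, joined by an edge of weight $2W_0$ and power $r_p$.
\item For an arc $(p,a)$ of length $c$ between non-ground nodes, add the edge $(i_a,j_p)$, of weight $2W_0-c$.
\item For an arc $(p,0)$ of length $c$, add a new agent to $U$, joined only to $j_p$, with weight $W_0-c$. For an arc $(0,p)$, do the same with a new agent in $V$ joined to $i_p$.
\end{itemize}
The powers on the added edges are irrelevant.

Pay $W_0$ to every $i_p$ and $j_p$, and nothing to the new agents. This satisfies every edge constraint, and exactly the edges $(i_p,j_p)$ are tight. So these edges form the unique maximum weight matching, and the payment is a core imputation. With it as base, the slack digraph is the one above, together with boundary arcs of length $W_0$.

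\begin{lemma}\label{lem.local}
If all entries of $x$ lie in $[-1,1]$, then $T(\eta x)=\eta F(x)$. Moreover, at $\eta x$ every tightest arc leaving a node $p$ is an up arc of $p$.
\end{lemma}

\begin{proof}
We claim that an arc leaving $p$ that is not an up arc of $p$ has length more than $t_p+4\eta$. Likewise, an arc entering $p$ that is not a down arc of $p$ has length more than $\rho_pt_p+4\eta$. This is clear for boundary arcs. The remaining cases are the following.
\[
\begin{array}{l|c|l|l}
\text{arc}&p&\text{length}&\text{compared with}\\\hline
(a^g_k,a^g_{k-\alpha})&a^g_{k-\alpha}&\tau^k/\rho_A&\rho_pt_p=\tau^{k-\alpha}\\[2pt]
(b^g_{k+\beta},b^g_k)&b^g_{k+\beta}&\rho_B\tau^k&t_p=\tau^{k+\beta}\\[2pt]
(g,b^g_k),\ k+\beta>2h&g&\rho_B\tau^k>\tau^{2h+1}&t_p=\tau^{h+1}\\[2pt]
(g,a_h^{g'})&a_h^{g'}&\tau^{h+1}&\rho_pt_p=\tau^h\\[2pt]
(b_h^{g'},g)&b_h^{g'}&\rho_B\tau^{h+1}&t_p=\tau^h
\end{array}
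\]
The difference is at least $\tau^\alpha/\rho_A-1$ in the first row, at least $\rho_B-\tau^\beta$ in the second, and at least $\tau-1$ in the others. This proves the claim.

Hence at $\eta x$, only up arcs of $p$ attain the minimum in (\ref{eq.T2}), and only down arcs of $p$ attain the maximum. The nominal slacks cancel, since $r_pt_p=(1-r_p)\rho_pt_p$. What remains is $\eta F_p(x)$.
\end{proof}

The continuous map $F$ sends the cube $[0,1]^M$ to itself, so it has a fixed point $\bar x$ there.

\begin{lemma}\label{lem.unique}
The vector $\bar y=\eta\bar x$ is the only balanced core imputation of the game.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.local}, $\bar y$ is a fixed point of $T$. Let $y$ be any fixed point, and put $z=y-\bar y$, with $z_0=0$. Let $z_{\max}$ and $z_{\min}$ be the largest and smallest entries of $z$, the ground included.

Suppose $z_p=z_{\max}$ and $p\ne0$. Each of the minimum and the maximum in (\ref{eq.T2}) increases by at most $z_{\max}$ from $\bar y$ to $y$, so each increases by exactly that much. Hence a tightest arc $(p,a)$ at $\bar y$ has $z_a=z_{\max}$. By Lemma~\ref{lem.local}, it is an up arc of $p$. Following up arcs leads to the ground, so $z_{\max}=0$.

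Suppose $z_p=z_{\min}$ and $p\neq0$. In the same way, the minimum in (\ref{eq.T2}) changes by exactly $z_{\min}$. Let $e=(p,a)$ be a tightest arc at $y$. Then
\[
y_a+c_e=z_{\min}+\min_{e'=(p,a')}(\bar y_{a'}+c_{e'})\le z_{\min}+\bar y_a+c_e .
\]
Since $z_a\ge z_{\min}$, equality holds. So $z_a=z_{\min}$, and $e$ is tightest at $\bar y$ as well. It is therefore an up arc of $p$, and as before $z_{\min}=0$.
\end{proof}

\begin{theorem}\label{thm.hard}
Computing the values of a simple stochastic game reduces in polynomial time to $\Bal(\{r_A,r_B\})$. The games produced have a unique maximum weight matching and a unique balanced core imputation.
\end{theorem}

\begin{proof}
It suffices to treat stopping games. Form the gate system of Lemma~\ref{lem.gates} and the assignment game above. The latter has $O(Nh)$ agents and weights of $O(h)$ bits.

By Lemma~\ref{lem.unique}, its balanced core imputation reveals $\bar x$. By Lemmas~\ref{lem.gates} and~\ref{lem.ladder}, $\bar x$ gives every value to within $Nr_0^{-N}\nu\lambda^h$. Taking $h$ to be a sufficiently large polynomial in $N$ makes this error small enough to recover the values exactly.
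\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.slow}]
Apply the construction to a single gate $g$ with $\Up(g)=\Dn(g)=\{g\}$. Now $F(x)=Px$, where $P$ is the transition matrix of a walk that is absorbed at the constant $0$. By Lemma~\ref{lem.unique}, the only balanced core imputation is $y=0$.

All arc lengths exceed $\eta$, so $\eta\one$ is feasible, and the $U$-optimal imputation is at least $\eta\one$. By monotonicity and Lemma~\ref{lem.local}, after $k$ rounds $y_g\ge\eta(P^k\one)_g$.

Here $(P^k\one)_g$ is the probability that the walk from $g$ survives $k$ steps. It makes at most $k$ excursions into the ladder. By Lemma~\ref{lem.ladder}, each ends in absorption with probability at most $\xi$. So $y_g\ge\eta/2$ as long as $k\le1/(2\xi)$, and $1/\xi=2^{\Omega(h)}$.

For the $V$-optimal imputation, use $-\eta\one$ in the same way. Take $\varepsilon=\eta/3$.
\end{proof}

\section{The Converse Reduction and the Dichotomy}

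\begin{theorem}\label{thm.member}
For arbitrary rational powers given in the input, finding a balanced core imputation reduces in polynomial time to computing the values of simple stochastic games.
\end{theorem}

\begin{proof}
Lengths are non-negative, and boundary arcs have length at most $W$. So by (\ref{eq.T2}), $T$ maps the cube $K=[-W,W]^M$ to itself. For $\omega\in(0,1)$, the contraction $y\mapsto\omega T(\omega y)$ has a unique fixed point $\hat y\in K$.

The vector $\hat y$ gives the values at the nodes of the following game with discount factor $\omega$. At $p$, a chance move with reward $0$ passes the turn to the minimizer with probability $r_p$, and otherwise to the maximizer. The minimizer picks an arc $e=(p,a)$ and moves to $a$, with reward $c_e$. The maximizer picks an arc $e=(b,p)$ and moves to $b$, with reward $-c_e$. The ground is absorbing, with reward $0$. So $\hat y$ can be computed using simple stochastic games. By non-expansiveness,
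\[
\|\hat y-T(\hat y)\|_\infty\le(1-\omega)\|T(\omega\hat y)\|_\infty+\|\omega\hat y-\hat y\|_\infty\le2(1-\omega)W .
\]

For each $p$, choose tightest arcs $e_p^+$ and $e_p^-$ at $\hat y$, leaving and entering $p$. Consider the linear program that minimizes $\epsilon\in[0,2W]$ over $y\in K$, subject to these arcs being tightest at $y$ and to
\[
|r_ps_{e_p^+}(y)-(1-r_p)s_{e_p^-}(y)|\le\epsilon\qquad\text{for all }p.
\]
The vector $\hat y$ shows that its optimum is at most $2(1-\omega)W$.

The coefficients of the program do not involve $\omega$. So its optimum is either $0$ or at least $2^{-L}$, where $L$ is a fixed polynomial in the input length. Choose $\omega$ with $2(1-\omega)W<2^{-L}$. The optimum is then $0$, and an optimal $y$ is a fixed point of $T$.
\end{proof}

It remains to show that, for rational powers, the intervals cannot merely touch.

\begin{lemma}\label{lem.touch}
If positive rationals satisfy $\rho_1\ln\rho_1=(\ln\rho_2)/\rho_2$, then $\rho_1=\rho_2=1$.
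\end{lemma}

\begin{proof}
Write $\rho_1\rho_2=a/b$ in lowest terms. The hypothesis gives $\rho_2=\rho_1^{a/b}$, and hence $(a/b)^b=\rho_1^{a+b}$. Since $b$ and $a+b$ are coprime, the exponent of every prime in $a/b$ is a multiple of $a+b$. If $a/b\ne1$, this gives $\max\{a,b\}\ge2^{a+b}$, which is impossible. So $a=b=1$, and then $\rho_1=\rho_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If the intervals have no common point, then two of them are disjoint, and Theorems~\ref{thm.hard} and~\ref{thm.member} apply. If their intersection has positive length, Lemma~\ref{lem.strong} applies.

If the intersection is a single point, then the right endpoint of some interval equals the left endpoint of some interval. By Lemma~\ref{lem.touch}, this point is $0$, so $R=\{1/2\}$. In that case the nucleolus is balanced \cite{Roc84}, and it can be computed in strongly polynomial time \cite{SR94}.
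\end{proof}

\subsection{Extension to General Graphs}

An {\bf exchange network} is the same model on an arbitrary graph. Each edge $\{i,j\}$ has powers $r_{ij}+r_{ji}=1$. The core may now be empty. When it is not, a core imputation can be found by linear programming \cite{KT08}.

\begin{corollary}\label{cor.networks}
Finding an exact balanced core imputation of an exchange network with non-empty core is polynomial-time equivalent to solving simple stochastic games. This remains true if all powers lie in $\{r,1-r\}$, for any fixed rational $r\ne1/2$.
\end{corollary}

\begin{proof}
The intervals $I(r)$ and $I(1-r)$ are disjoint, so Theorem~\ref{thm.hard} gives one direction.

For the other, pass to the bipartite double cover. Each agent $i$ becomes $i'\in U$ and $i''\in V$. Each edge $\{i,j\}$ becomes the edges $(i',j'')$ and $(j',i'')$, of the same weight and with powers $r_{ij}$ and $r_{ji}$. Doubling a maximum weight matching and a core imputation of the network gives the same objects for the cover. Use them as $M$ and as the base.

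The nodes come in pairs $p=(i',j'')$ and $\bar p=(j',i'')$, with $r_{\bar p}=1-r_p$. Every arc $(p,a)$ has a mirror image $(\bar a,\bar p)$ of the same length, where $\bar0=0$. Hence by (\ref{eq.T2}), $T$ commutes with the linear map $y\mapsto(-y_{\bar p})_p$. The unique vector $\hat y$ in the proof of Theorem~\ref{thm.member} therefore satisfies $\hat y_{\bar p}=-\hat y_p$.

Add the equations $y_{\bar p}=-y_p$ to the linear program in that proof. The resulting fixed point pays $i'$ and $i''$ equally, so it is a balanced core imputation of the network.
\end{proof}

\section{Discussion}

Fairness criteria that only compare profits, such as leximin, reduce to a sequence of linear programs over the core. Fairness relative to outside options is a fixed-point condition, and with unequal powers it can express any simple stochastic game. The second part of Theorem~\ref{thm.main} is an equivalence, so any progress on either problem transfers to the other. Our only unconditional lower bound is Theorem~\ref{thm.slow}, which concerns rebargaining.

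We leave two questions open.
\begin{enumerate}
\item If all edges have the same power $r\neq1/2$, Algorithm~\ref{alg.main} runs in time polynomial in the input length and $1/|r-1/2|$. Can the second dependence be removed when $r$ is given in binary?
\item The case $R=\{1/2\}$ lies exactly on the boundary, and neither Theorem~\ref{thm.fast} nor Theorem~\ref{thm.slow} covers it. Does rebargaining then reach error $\varepsilon$ in a number of rounds polynomial in $n$ and $\log(W/\varepsilon)$?
\end{enumerate}

\end{document}
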